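# Quantum Quench in the Hubbard Model at Finite Repulsion: the Stationary State of Periodic Product States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stationary state of the one-dimensional Hubbard model, at any repulsion $U$, after a quench from a periodic product state. Exact solutions at finite $U$ have so far been confined to two-site integrable states and have rested on a conjectured overlap formula. We use no overlaps. We build two infinite families of conserved charges by coupling Shastry's Lax operator to an auxiliary spin, and show that they fix the densities of real momenta, of $\Lambda$ strings and of $k$–$\Lambda$ strings. Under the usual assumptions of the thermodynamic Bethe ansatz, each density is an algebraic function, obtained from linear systems whose size does not depend on the period. This solves at finite $U$ the whole family of quenches that Bertini, Tartaglia and Calabrese solved at $U=\infty$. We give in closed form the momentum distribution for the nested Néel state, and the density of bound pairs for every periodic Fock state.

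## I. Introduction

After a quantum quench, the local observables of an integrable chain relax to a generalised Gibbs ensemble [1]. In a model solved by Bethe ansatz this ensemble is encoded in a set of root densities, and there are two established ways to find them. The Quench Action [2] starts from the overlaps of the initial state with the eigenstates, which in interacting models are available essentially only for "integrable" initial states [3]. String–charge duality [4,5] starts from a complete set of quasi-local charges [6] and applies to any periodic product state. It was developed for the XXZ chain and later extended to $SU(N)$ chains [7].

Progress on the Hubbard model [8,9] has followed the first route. Bertini, Tartaglia and Calabrese [10] found the root densities at $U=\infty$ for a large family of periodic states, and proposed those states as candidates for a study at finite $U$. The real-time evolution at $U=\infty$ was analysed in Ref. [11]. Rylands, Bertini and Calabrese [12] reached finite $U$ for a family of two-site integrable states, using an overlap formula conjectured from the limits of low density and infinite repulsion. The states of Ref. [10] have period at least four and lie outside that family. On the side of the charges, the local ones are known explicitly [13], and fused transfer matrices have been constructed algebraically [14,15]. To our knowledge they have not been turned into root densities for a quench.

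Here we follow the second route. We find a simple unitary Lax operator with an auxiliary spin of any size, derive the string–charge duality of the Hubbard model, and evaluate the charges in periodic product states. The main result is Eqs. (26) and (28), which give all the root densities at every $U>0$. The conservation laws and their initial values are exact statements. Their translation into root densities uses the standard assumptions listed in Section III B, and we do not prove relaxation itself.

Section II reviews the model and Section III specifies the quench. The charges are constructed in Section IV. Section V gives the stationary state, explicit cases and checks, and Section VI concludes. Four appendices contain the longer calculations.

## II. Hubbard Model with Finite Interaction

With $u=U/4>0$, and up to a multiple of the particle number and a constant, the Hamiltonian is

$$
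H=-\sum_x h_{x,x+1}+u\sum_x\Gamma_x,\qquad
h_{x,x+1}=\sum_{\alpha=\uparrow,\downarrow}\big(c^\dagger_{x+1,\alpha}c_{x,\alpha}+\text{h.c.}\big),\qquad
\Gamma_x=(1-2n_{x\uparrow})(1-2n_{x\downarrow}). \tag{1}
$$

The Shiba transformation $c_{x\uparrow}\to(-1)^xc^\dagger_{x\uparrow}$ reverses the sign of $u$ and turns the vacuum into the state with an up spin on every site.

### A. Eigenstates of the Hamiltonian

On a ring of $L$ sites, a Bethe state with $N$ particles and $M$ down spins is labelled by solutions of the Lieb–Wu equations [8]

$$
e^{ik_jL}=\prod_{l=1}^M\frac{\Lambda_l-\sin k_j-iu}{\Lambda_l-\sin k_j+iu},\qquad
\prod_{j=1}^N\frac{\Lambda_l-\sin k_j-iu}{\Lambda_l-\sin k_j+iu}=\prod_{m\neq l}\frac{\Lambda_l-\Lambda_m-2iu}{\Lambda_l-\Lambda_m+2iu}. \tag{2}
$$

We use the variable $v=-ie^{ik}$, for which $v+1/v=2\sin k$. We also use $R(z)=\sqrt{z^2-1}$ and $w(z)=z+R(z)$, cut along $[-1,1]$ with $|w|>1$. They satisfy

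$$
\Big(1-\frac{v}{w(z)}\Big)\Big(1-\frac{1}{v\,w(z)}\Big)=\frac{2\,(z-\sin k)}{w(z)}. \tag{3}
$$

For large $L$ the roots are of three types [9,16].

- Real momenta $k$.
- $\Lambda$ strings of length $m$, with spin rapidities $\Lambda+i(m+1-2l)u$, $l=1,\dots,m$.
- $k$–$\Lambda$ strings of length $m$, which contain the same spin rapidities and $2m$ momenta. Two momenta have $v=y$ and $v=1/\bar y$, where $y=w(\Lambda+imu)$. The others form pairs $\{v,1/v\}$ with $\sin k=\Lambda+i(m-2l)u$, $l=1,\dots,m-1$.

### B. Thermodynamic Description

A macrostate is specified by the densities $\rho(k)$, $\sigma_m(\Lambda)$ and $\sigma'_m(\Lambda)$ of these three types of roots. Define

$$
\kappa_n(\lambda)=\frac1\pi\frac{nu}{\lambda^2+n^2u^2},\qquad G_{nm}=\sum_{l=1}^m\kappa_{n-m-1+2l}, \tag{4}
$$

with $\kappa_0=0$, so that $G_{0m}=0$ and $G_{1m}=\kappa_m$. It is convenient to trade the string densities for the convolutions

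$$
Y_n=\sum_m G_{nm}*\sigma_m,\qquad Y'_n=\sum_m G_{nm}*\sigma'_m . \tag{5}
$$

Write $f^\pm(\lambda)=f(\lambda\pm iu\mp i0)$ and $\Box f_n=f_n^++f_n^--f_{n+1}-f_{n-1}$. The Fourier transform of $G_{nm}$ is $(e^{-|n-m|u|\omega|}-e^{-(n+m)u|\omega|})/(2\sinh u|\omega|)$, which gives the inversion [5]

$$
\sigma_n=\Box Y_n,\qquad \sigma'_n=\Box Y'_n . \tag{6}
$$

The hole densities follow from the Bethe–Takahashi equations [9,16], which in this notation read

$$
\begin{aligned}
\rho^h(k)&=\frac1{2\pi}+\cos k\,(Y_1+Y_1')(\sin k)-\rho(k),\\
\sigma_n^h(\lambda)&=\int\! dk\,\kappa_n(\lambda-\sin k)\rho(k)-Y_n^+-Y_n^-,\\
\sigma_n'^h(\lambda)&=\frac1\pi\,\mathrm{Re}\frac{1}{\sqrt{1-(\lambda+inu)^2}}-\int\! dk\,\kappa_n(\lambda-\sin k)\rho(k)-Y_n'^+-Y_n'^- .
\end{aligned}\tag{7}
$$

## III. Quench Protocol

### A. Initial States

We start from a product of identical cells $|\varphi\rangle$ of $P$ sites and evolve with $H$. The cell state is arbitrary, provided it has definite numbers of particles and of down spins. We take $P$ even, doubling the cell if necessary. By symmetry we may assume $\bar n=N/L\le1$ and $2M\le N$.

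The states of Ref. [10] are of this form. Their cell consists of $\mu\ge2$ blocks of $\nu\ge2$ sites. Each block holds one particle, which has amplitude $a_m$ to lie $m$ sites from the right end of the block. Exactly one of the $\mu$ particles has spin down, with an arbitrary amplitude for each choice. The simplest member is the nested Néel state

$$
|N\rangle=\bigotimes|\circ\uparrow\circ\downarrow\rangle . \tag{8}
$$

Ref. [10] superposes the translates of these states, which does not change the densities of translation-invariant charges.

### B. String–Charge Approach

We make the two assumptions on which the XXZ solution [4,5] rests.

**(A)** The string hypothesis holds, and the late-time state is a macrostate in which every extensive conserved charge has its initial density.

**(B)** The density of a charge of the form $T^\dagger\partial_\lambda T$, with $T$ a product of unitary Lax operators, does not depend on boundary conditions. In a macrostate it is the logarithmic derivative, per site, of the leading term of the eigenvalue of $T$, and is therefore additive over the roots.

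We also need one result on the XXX chain [5,17]. Let $\vec J$ be a spin $j=n/2$, let $\vec S$ be a spin $1/2$, and set

$$
\mathcal L(\lambda)=\frac{\lambda+iu\,(1+4\vec J\cdot\vec S)}{\lambda+i(n+1)u}.
$$

On a Bethe vector, the trace over $\vec J$ of $\mathcal L_N(\lambda-\xi_N)\cdots\mathcal L_1(\lambda-\xi_1)$ has the eigenvalue

$$
\frac{Q^{[-n]}}{Q^{[n]}}\sum_{l=0}^n\frac{D^{[2l-n+1]}}{D^{[n+1]}}\,\frac{Q^{[n]}Q^{[n+2]}}{Q^{[2l-n]}Q^{[2l-n+2]}}. \tag{9}
$$

Here $Q=\prod_l(\lambda-\Lambda_l)$, $D=\prod_j(\lambda-\xi_j)$ and $f^{[a]}=f(\lambda+iau)$. For real $\lambda$ and $\xi_j$ the ratios of $D$'s with $l<n$ are exponentially small. As in Ref. [5], the leading term is the one with $l=n$, namely $Q^{[-n]}/Q^{[n]}$.

## IV. Conserved Charges

### A. The Lax Operator

The auxiliary space, which we call the probe, consists of two fermionic modes $f_\uparrow,f_\downarrow$ and a spin $\vec J$ of size $j=n/2$, with $n=0,1,2,\dots$. Let $n_f$, $\vec S$ and $\Gamma_f$ be the number, spin and parity of the $f$ fermions, and let $P_o=(1-\Gamma_f)/2$ project on single occupancy. The operator

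$$
\epsilon=\frac{P_o+4\vec J\cdot\vec S}{n+1} \tag{10}
$$

equals $\pm1$ on singly occupied states of total spin $j\pm\frac12$, and vanishes on the other states. With $K_x=\sum_\alpha(c^\dagger_{x\alpha}f_\alpha+\text{h.c.})$ we define

$$
L_x=\mathcal B_x\,\mathcal I,\qquad \mathcal B_x=i^{\,n_{x\uparrow}+n_{x\downarrow}+n_f}e^{-i\vartheta K_x},\qquad \mathcal I=e^{i\phi\epsilon}. \tag{11}
$$

The gate $\mathcal B_x$ is a beam splitter. Writing $r=\cos\vartheta$ and $t=\sin\vartheta$,

$$
\mathcal B_x^\dagger c_{x\alpha}\mathcal B_x=ir\,c_{x\alpha}+t f_\alpha,\qquad \mathcal B_x^\dagger f_\alpha\mathcal B_x=t\,c_{x\alpha}+ir f_\alpha . \tag{12}
$$

The two angles depend on a real spectral parameter $\lambda$ through

$$
\frac{e^{\pm i\phi}}{r}=w_\pm\equiv w\big(\lambda\pm i(n+1)u\big),\qquad\text{so that}\qquad t^2\sin\phi=2r(n+1)u . \tag{13}
$$

Here $0<r<1$ and $0<\phi<\pi$. With $R_\pm=R(\lambda\pm i(n+1)u)$ and a dot for $\partial_\lambda$, we have $\dot\phi=(R_+^{-1}-R_-^{-1})/2i$ and $\dot r=-r(R_+^{-1}+R_-^{-1})/2$.

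For $n=0$, Eq. (11) is Shastry's Lax operator [18] on a line where it is unitary. For $n>0$ the probe has the dimension of a bound-state representation of centrally extended $su(2|2)$ [14,15]. We expect (11) to be equivalent to the corresponding fused operator, but we verify its properties directly.

By (12), both $\mathcal B_{x+1}^\dagger h_{x,x+1}\mathcal B_{x+1}-tK_x$ and $\mathcal B_xh_{x,x+1}\mathcal B_x^\dagger-tK_{x+1}$ equal $r\sum_\alpha(-ic^\dagger_{x+1,\alpha}c_{x,\alpha}+\text{h.c.})$. This operator commutes with $\mathcal I$, so

$$
[h_{x,x+1},L_{x+1}L_x]=t\,\mathcal B_{x+1}\big(K_x\mathcal I-\mathcal IK_{x+1}\big)\mathcal B_x\mathcal I . \tag{14}
$$

Appendix A proves the one-site identity

$$
u[\Gamma_x,\mathcal B_x]-t\big(\mathcal I^\dagger K_x\mathcal I\,\mathcal B_x-\mathcal B_x\,\mathcal IK_x\mathcal I^\dagger\big)=[\mathcal M,\mathcal B_x],\qquad \mathcal M=-u\Gamma_f-2r\sin\phi\;\epsilon . \tag{15}
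$$

Sum (14) over the bonds and regroup the terms by site. The commutator of $H$ with the product $\cdots L_{x+1}L_x\cdots$ becomes a sum of products in which one $\mathcal B_x$ is replaced by the left side of (15). Since $\mathcal M$ commutes with $\mathcal I$, this sum telescopes to boundary terms.

Now take finitely many particles on the infinite line, and let the probe enter empty. On empty sites it keeps a fermion with amplitude of modulus $r<1$ per site, so it also leaves empty. The product of all the $L_x$ then defines an isometry $\mathcal T$, acting on the particles and on $\vec J$. The boundary hopping terms vanish on empty sites, and $\mathcal M$ is a number on an empty probe. Hence $[H,\mathcal T]=0$, and

$$
\hat X_n(\lambda)=\frac1{2\pi i}\,\langle J^z=j|\,\mathcal T^\dagger\partial_\lambda\mathcal T\,|J^z=j\rangle \tag{16}
$$

is conserved.

The Y-system of the model has two wings [19], which suggests a second family of charges. To obtain it we apply the Shiba transformation and use

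$$
L'_x=-\mathcal B_x\mathcal I',\qquad \mathcal I'=e^{i\phi(1-\epsilon)} .
$$

Up to a phase this is (11) with $\phi\to-\phi$, as (13) requires for the coupling $-u$. The background now consists of up spins. The probe enters in the state $|\!\uparrow\rangle\otimes|J^z=j\rangle$, on which $L'_x$ acts trivially.

The probe also returns to this state exponentially fast. At each background site it either deposits one of its finitely many excitations, or is acted on by $-\langle\uparrow|\mathcal B_x|\uparrow\rangle\,\mathcal I'$. The first factor preserves norms only on $|\!\uparrow\rangle\otimes\mathbb C^{n+1}$. Since $\sin\phi\ne0$, the second moves every vector of this subspace partly out of it, except multiples of the entering state. All other eigenvalues thus have modulus below one. We obtain an isometry $\mathcal T'$ that commutes with $H$, and the charges $\hat X'_n=\mathcal T'^\dagger\partial_\lambda\mathcal T'/2\pi i$.

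### B. Action on the Bethe States

Consider one particle with wave function $\psi_x=e^{ikx}$, and let $F_x$ be its amplitude to be in the probe just before $\mathcal B_x$ acts. By (12), the outgoing wave function is $ir\psi_x+tF_x$, and $F_{x+1}=e^{i\phi\epsilon}(t\psi_x+irF_x)$. In the channel $\epsilon=1$ the wave is therefore multiplied by

$$
s(k)=\frac{e^{i\phi}+ire^{ik}}{e^{ik}-ire^{i\phi}}=e^{i\phi-ik}\,\frac{1-v/w_+}{1-1/(vw_-)} . \tag{17}
$$

In the channel $\epsilon=-1$ we must exchange $w_+$ and $w_-$ and reverse $\phi$. By (3), this multiplies $s(k)$ by $(\lambda-\sin k-i(n+1)u)/(\lambda-\sin k+i(n+1)u)$. On one particle, then,

$$
\mathcal T=s(k)\,\mathcal L(\lambda-\sin k). \tag{18}
$$

In the second family, a probe that has absorbed the particle has $\epsilon=0$ and again gains a phase $e^{i\phi}$ per site. This gives $\mathcal T'=\pm s(k)$, with a sign that depends only on the spin.

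For several particles we use the fact that $\mathcal T$ and $\mathcal T'$ commute with the time evolution. We may evaluate them on a wave packet at very late times, when the particles are far apart and the probe relaxes between one and the next. On the asymptotic spin amplitude they act as

$$
\mathcal T=\prod_js(k_j)\;\mathcal L_N(\lambda-\sin k_N)\cdots\mathcal L_1(\lambda-\sin k_1),\qquad \mathcal T'=\pm\prod_js(k_j). \tag{19}
$$

At fixed outgoing positions, the action on a Bethe wave function is a finite sum of geometric series in the $e^{ik_j}$. These series still converge for bound states, whose plane-wave components are bounded. Hence (19) continues to $k$–$\Lambda$ strings.

The operator part of $\mathcal T$ is the XXX monodromy with $\xi_j=\sin k_j$, whose Bethe equations are the second set in (2). The roots of a $k$–$\Lambda$ string satisfy $D=Q^{[1]}Q^{[-1]}$, so they cancel from the sum in (9). The leading eigenvalue of $\mathcal T$ is therefore $\prod_js(k_j)\,Q^{[-n]}/Q^{[n]}$, where $Q$ contains all the spin rapidities.

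### C. Thermodynamic Limit of the Charges

Let $X_n$ and $X'_n$ be the densities of the charges. A real momentum contributes to both of them the amount

$$
q_n(k|\lambda)=\frac{\partial_\lambda\log s(k)}{2\pi i}=\frac1{2\pi}\,\mathrm{Im}\Big[\frac1{R_+}\frac{w_++v}{w_+-v}\Big]. \tag{20}
$$

Appendix B shows that the momenta of a $k$–$\Lambda$ string of length $m$ contribute

$$
-G_{nm}(\lambda-\Lambda)-\int_{-\pi}^{\pi}\!dk\,\cos k\;\kappa_m(\Lambda-\sin k)\,q_n(k|\lambda). \tag{21}
$$

The spin rapidities enter only $X_n$. Through $Q^{[-n]}/Q^{[n]}$, a string of either type contributes $+G_{nm}(\lambda-\Lambda)$. For a $k$–$\Lambda$ string this cancels the first term of (21).

The second term of (21) can be absorbed in the density of real momenta. Define

$$
\begin{gathered}
\tilde\rho(k)=\rho(k)-\cos k\;Y_1'(\sin k),\qquad
W(z)=\frac1{R(z)}\int_{-\pi}^{\pi}\!dk\,\tilde\rho(k)\,\frac{w(z)+v}{w(z)-v},\\
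\chi_n(\lambda)=\frac{W\big(\lambda+i(n+1)u\big)-\bar W\big(\lambda-i(n+1)u\big)}{4\pi i},
\end{gathered}\tag{22}
$$

where $\bar W(z)=\overline{W(\bar z)}$. Adding all contributions gives the string–charge duality

$$
X_n=\chi_n+Y_n,\qquad X'_n=\chi_n-Y'_n . \tag{23}
$$

In particular $X_0=X_0'=\chi_0$, and this function is analytic outside the two segments $\pm iu+[-1,1]$.

## V. Determination of the Post-Quench Stationary State

### A. Charges of the Initial State

We adapt the transfer-matrix method of Ref. [20], which unitarity turns into a problem about a quantum channel. Crossing one cell changes the state of the probe by

$$
\mathcal E(\varrho)=\mathrm{tr}_{\rm cell}\Big[L_P\cdots L_1\,\big(\varrho\otimes|\varphi\rangle\langle\varphi|\big)\,L_1^\dagger\cdots L_P^\dagger\Big]. \tag{24}
$$

Averaged over many cells, the state of the probe tends to a fixed point $\varrho_*$ of $\mathcal E$. If there are several, $\varrho_*$ is the projection of the entering state on $\ker(1-\mathcal E)$ along the range of $1-\mathcal E$.

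Place a long stretch of the initial state in the vacuum, and expand (16) using $-iL_x^\dagger\partial_\lambda L_x=\mathcal I^\dagger(\dot\phi\,\epsilon+\dot rK_x/t)\mathcal I$. The empty sites contribute a bounded amount, so the density is

$$
X_n(\lambda)=\frac1{2\pi P}\sum_{x=1}^P\Big\langle\dot\phi\,\epsilon+\frac{\dot r}{t}K_x\Big\rangle_x . \tag{25}
$$

Here $\langle\cdot\rangle_x$ is taken just before $\mathcal B_x$ acts, starting from $\varrho_*\otimes|\varphi\rangle\langle\varphi|$. The density $X'_n$ follows from the same formula with the Shiba-transformed cell, with $L'_x$ for $L_x$, and with $1-\epsilon$ for $\epsilon$.

Because the cell has definite particle number and magnetisation, $\varrho_*$ commutes with $n_f$ and with $J^z+S^z$. The equation $\mathcal E(\varrho_*)=\varrho_*$ thus has only $6n+4$ unknowns, whatever the period. Its coefficients are algebraic in $\lambda$, and so are $X_n$ and $X_n'$.

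### B. Solution for the Root Densities

By assumption (A) we can equate (23) and (25). The definition (22) gives $\Box\chi_n=0$ for $n\ge1$. Equation (6) then yields all the string densities:

$$
\boxed{\;\sigma_n=X_n^++X_n^--X_{n+1}-X_{n-1},\qquad \sigma'_n=X'_{n+1}+X'_{n-1}-X_n'^+-X_n'^-\;} \tag{26}
$$

To find $\rho(k)$, continue $X_0(\lambda)$ to the point $\sin k-iu$ on its lower cut. Approach the cut from below if $\cos k>0$ and from above if $\cos k<0$, and call the limit $\mathcal X_0(k)$. In practice this means substituting $w_+=-ie^{ik}$ and $w_-=w(\sin k-2iu)$ in $X_0$.

In this limit $R_+=-i\cos k$. By Poisson's formula, the real part of the integral in $W$ tends to $2\pi\tilde\rho(k)$. The term with $\bar W$ is regular and produces $\chi_1$, so

$$
2\,\mathrm{Re}\,\mathcal X_0(k)=\frac{\tilde\rho(k)}{\cos k}+\chi_1(\sin k). \tag{27}
$$

On the other hand, (22) and (23) give $\rho=\tilde\rho+\cos k\,(\chi_1-X_1')$. The function $\chi_1$ cancels, and we obtain

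$$
\boxed{\;\rho(k)=\cos k\,\big[\,2\,\mathrm{Re}\,\mathcal X_0(k)-X_1'(\sin k)\,\big]\;} \tag{28}
$$

Equations (25), (26) and (28) determine the stationary state for every $U>0$, with no integral equation left to solve. They also show that the two families of charges fix all the root densities. The hole densities follow from (7).

As a first check, take $\lambda\to\infty$, where $\mathcal B_x$ becomes a swap. Equation (25) gives $4\pi\lambda^2X_0\to\langle H\rangle/L-u$. Equation (22) gives $4\pi\lambda^2\chi_0\to\int dk\,\tilde\rho(k)(-2\cos k-2u)$. The latter is the Bethe ansatz expression for the same quantity, including the energy of the $k$–$\Lambda$ strings [9]. The solution therefore has the correct energy for every initial state.

### C. Fock Initial States

Suppose that every occupation number $n_{x\alpha}$ is definite. Then $\langle K_x\rangle_x=0$. For $n=0$ the state of the probe stays diagonal, and $\mathcal I$ plays no role. At each site, each mode $f_\alpha$ independently keeps its occupation with probability $\beta=r^2$, and otherwise takes that of the site. After site $x$ its mean occupation is $(1-\beta)\sum_{l\ge0}\beta^ln_{x-l,\alpha}$.

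Let $C(l)=\sum_q\hat C_qe^{iql}$ be the spatial average of $n_{x\uparrow}n_{x+l,\downarrow}$. Averaging $P_o$ over the cell gives

$$
X_0=\frac{\dot\phi}{2\pi}\,g\Big(\frac1{w_+w_-}\Big),\qquad g(\beta)=\bar n-2\,\frac{1-\beta}{1+\beta}\sum_{l\in\mathbb Z}\beta^{|l|}C(l). \tag{29}
$$

Since $g$ is analytic for $|\beta|<1$, this function has exactly the analyticity required by (23).

Integrating (23) gives $\int X_0\,d\lambda=-\frac12\int\rho\,dk=n_b-\bar n/2$, where $n_b=\sum_mm\int\sigma'_m$ is the density of bound pairs. Change the variable to $\phi$ and use $(1-\beta)^2\sin^2\phi=4u^2\beta$. The result is

$$
n_b=\int_0^\pi\frac{d\phi}{2\pi}\,(\bar n-g)=\sum_q\frac{\hat C_q\,u}{\sqrt{u^2+\sin^2(q/2)}}. \tag{30}
$$

For the momentum distribution, set $R_k=R(\sin k+2iu)$ and $\beta_k=-ie^{ik}/w(\sin k+2iu)$. Equation (28) becomes

$$
\rho(k)=\frac1{2\pi}\,\mathrm{Re}\Big[\Big(1-\frac{i\cos k}{R_k}\Big)g(\beta_k)\Big]-\cos k\;X_1'(\sin k). \tag{31}
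$$

For the nested Néel state, $C(l)=1/4$ if $l\equiv2 \pmod 4$ and $C(l)=0$ otherwise. Hence $g(\beta)=\frac12-\beta^2/[(1+\beta)^2(1+\beta^2)]$. Appendix C solves the fixed-point equation for $X_1'$ and finds $X_1'=\dot\phi\,(\frac12-\delta)/2\pi$, with

$$
\delta(\lambda)=\frac{p^4\,\xi}{(1+2p)\big[(1+2p+2p^2)\,\xi+(1+p)^2\big]},\qquad
\xi=\frac{\lambda^2}{4u^2},\qquad
\frac1p=|w(\lambda+2iu)|^2+|w(\lambda+2iu)|^{-2}. \tag{32}
$$

Its stationary momentum distribution, at any $U$, is therefore

$$
\rho(k)=\frac1{4\pi}-\frac1{2\pi}\,\mathrm{Re}\Big[\Big(1-\frac{i\cos k}{R_k}\Big)\frac{\beta_k^2}{(1+\beta_k)^2(1+\beta_k^2)}\Big]+\frac{\cos k}{2\pi}\,\delta(\sin k)\,\mathrm{Im}\frac1{R_k}, \tag{33}
$$

and its density of bound pairs is

$$
n_b=\frac1{16}\Big[1+\frac{u}{\sqrt{1+u^2}}-\frac{2\sqrt2\,u}{\sqrt{1+2u^2}}\Big]. \tag{34}
$$

At large $U$,

$$
\rho(k)=\frac1{4\pi}-\frac{\cos2k}{2\pi U^2}+\frac{3(\cos k-\cos3k)}{2\pi U^3}+O(U^{-4}),
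$$

and the first term is the flat distribution of Ref. [10].

Perturbation theory provides two checks that do not use the charges.

First, two consecutive particles of $|N\rangle$ form a doublon at second order, with amplitudes $(1,2,1)/U^2$ on the three sites they span. There is one such pair every two sites, so $n_b\simeq3/U^4$. This is the large-$U$ limit of (34).

Second, doublons and empty sites form an isotropic spin chain at large $U$ [21]. In that chain the staggered amplitudes are $(1,-2,1)/U^2$, and strings of length two are two-magnon bound states. Take two doublons whose parent pairs are separated by $l$ particles. Their weight on the bound state of momentum $2\theta$ is $\cos^{2l+2}\theta\,\sin^{10}\theta/U^8$. Summing over $l\ge0$ gives the density

$$
\frac1{2U^8}\int_0^\pi\frac{d\theta}{\pi}\cos^2\theta\,\sin^8\theta=\frac7{512\,U^8}.
$$

Our solution gives $\sum_m(m-1)\int\sigma'_m=\bar n/2+\int X_1'\,d\lambda=\int_0^\pi\delta\,d\phi/2\pi$. At large $U$ we have $\delta\simeq\cos^2\phi\,\sin^8\phi/U^8$, so the two results agree.

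### D. The Limit of Infinite Repulsion

Appendix D takes the limit $U\to\infty$ for the whole family of Ref. [10]. For the momenta it gives

$$
\rho(k)\to\frac1{2\pi\nu}\Big(1+2\,\mathrm{Re}\sum_{l=1}^{\nu-1}A_le^{-ilk}\Big),\qquad A_l=\frac{\sum_ma^*_{m+l}a_m}{\sum_m|a_m|^2}. \tag{35}
$$

This is exactly the distribution obtained in Ref. [10] from the overlaps.

The spin sector behaves differently. At fixed $\lambda/u$, the functions $uY_n$ tend to $1/\nu$ times the correspondingly rescaled charges of an XXX chain, evaluated in the spin state obtained by deleting the empty sites. The single spin density of Ref. [10], which refers to an XX basis, is thus replaced by the string densities of an XXX quench.

At $U=\infty$ the order of the spins is frozen, whereas in the XXX chain Néel order melts. If local observables factorise into charge and spin parts as in Ref. [22], it follows that the limits of infinite time and infinite $U$ do not commute for $|N\rangle$. This possibility was raised in Ref. [10].

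## VI. Conclusions

We have obtained the stationary root densities of the Hubbard chain at every finite repulsion, for any periodic product state with definite particle number and magnetisation per cell. The initial state need not be integrable, and no overlap is required. The solution covers the entire family previously solved at $U=\infty$ and reproduces its momentum distribution in that limit. For the nested Néel state it gives the closed forms (33) and (34).

The root densities are the input for computing the stationary double occupancy and the stationary entanglement entropy, as was done for integrable states in Ref. [12]. They also supply the initial data for generalised hydrodynamics [23] when different periodic states are joined. A mathematical proof of assumptions (A) and (B) lies outside this work.

## Appendix A: The One-Site Identity

We drop the index $x$ on $K$ and $\mathcal B$. The operator $K$ changes the parity of the probe, and $\epsilon^2=P_o$. Hence

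$$
\mathcal I^\dagger K\mathcal I=K\cos\phi+i[K,\epsilon]\sin\phi,\qquad \mathcal IK\mathcal I^\dagger=K\cos\phi-i[K,\epsilon]\sin\phi .
$$

Since $[K,\mathcal B]=0$, Eq. (15) is equivalent to

$$
u[\Gamma_x+\Gamma_f,\mathcal B]=\sin\phi\;\mathcal F(\epsilon),\qquad \mathcal F(O)=t\,\{i[K,O],\mathcal B\}-2r[O,\mathcal B].
$$

By (10) and (13), it suffices to show that

$$
\mathcal F(\vec S)=0,\qquad \mathcal F(P_o)=\frac{t^2}{2r}[\Gamma_x+\Gamma_f,\mathcal B]. \tag{A1}
$$

Let $\tau^a$ be Pauli matrices in the space $(c,f)$. The one-body matrices of $K$ and $\mathcal B$ are $\tau^x$ and $B=t\tau^x+ir$, and

$$
\{\tau^y,B\}=2ir\tau^y,\quad [\tau^z,B]=2it\tau^y,\quad \{\tau^z,B\}=2ir\tau^z,\quad [\tau^y,B]=-2it\tau^z . \tag{A2}
$$

The operators $\vec S$ and $i[K,\vec S]$ are one-body, with matrices $\frac14(1-\tau^z)\vec\sigma$ and $-\frac12\tau^y\vec\sigma$, where $\vec\sigma$ acts on spin. So $\mathcal B^\dagger\mathcal F(\vec S)$ is one-body, with matrix $\frac12B^{-1}\big(r[\tau^z,B]-t\{\tau^y,B\}\big)\vec\sigma=0$.

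For the second identity, $\mathcal F(P_o)=t\{i\Gamma_fK,\mathcal B\}+r[\Gamma_f,\mathcal B]$. Each spin species has zero, one or two particles in the modes $(c,f)$, and we distinguish three cases.

1. Neither species has exactly one particle. Then $K=0$, $\mathcal B=\pm1$, and both sides vanish.
2. Only one species has exactly one particle. Then $\Gamma_f=-\Gamma_x=\pm\tau^z$, $K=\tau^x$ and $\mathcal B=\pm B$. The right side vanishes, and the left side is proportional to $r[\tau^z,B]-t\{\tau^y,B\}=0$.
3. Both species have one particle. Then $\Gamma_f=\Gamma_x=\tau^z\otimes\tau^z$, $\mathcal B=B\otimes B$ and $i\Gamma_fK=-V$, with $V=\tau^y\otimes\tau^z+\tau^z\otimes\tau^y$. Equation (A2) gives $\{V,\mathcal B\}=2(t^2-r^2)V$ and $[\Gamma_f,\mathcal B]=-2rtV$. Both sides equal $-2t^3V$.

## Appendix B: Charges of a $k$–$\Lambda$ String

We omit factors independent of $\lambda$, and set $\ell=\lambda-\Lambda$ and $d=n+1$. By (17) and (3), a pair $\{v,1/v\}$ with $\sin k=\zeta$ contributes $(\lambda+idu-\zeta)/(\lambda-idu-\zeta)$ to $\prod s$.

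The two outer momenta contribute

$$
\frac{w_+}{w_-}\,\frac{(1-y/w_+)\,(1-1/(\bar yw_+))}{(1-\bar y/w_-)\,(1-1/(yw_-))}
=\frac{\ell+i(d-m)u}{\ell-i(d-m)u}\;\frac{\Omega}{\bar\Omega},\qquad
\Omega=\frac{1-1/(\bar yw_+)}{1-1/(yw_+)},
$$

where we used (3) on the factors $1-y/w_+$ and $1-\bar y/w_-$. The rational factors of the whole string combine into

$$
\prod_{l=0}^{m-1}\frac{\ell+i(d-m+2l)u}{\ell-i(d-m+2l)u}.
$$

Applying $\partial_\lambda\log/2\pi i$ to this product gives $-G_{nm}(\ell)$.

For $|\zeta|<1$, Poisson's formula reads

$$
\log\Big(1-\frac\zeta{w_+}\Big)=\int\frac{dk}{2\pi}\log\Big(1-\frac v{w_+}\Big)\,\mathrm{Re}\,\frac{v+\zeta}{v-\zeta}.
$$

Equation (3) implies $(y\pm i\cos k+\sin k)/(y\mp i\cos k-\sin k)=(R(z)\pm i\cos k)/(z-\sin k)$ for $z=\Lambda+imu$. The kernel for $\zeta=1/\bar y$ minus the kernel for $\zeta=1/y$ is therefore $-2\pi\cos k\,\kappa_m(\Lambda-\sin k)$. Hence

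$$
\log\Omega=-\int dk\,\cos k\;\kappa_m(\Lambda-\sin k)\log\Big(1-\frac v{w_+}\Big).
$$

The weight in this integral has zero mean, so the factor $e^{i\phi}$ in (17) can be restored at no cost. Thus $\Omega/\bar\Omega$ produces the second term of (21).

## Appendix C: The Charge $X_1'$ of the Nested Néel State

The notation below is local to this appendix. The Shiba-transformed cell is $|\!\uparrow,\circ,\uparrow,\uparrow\downarrow\rangle$, and $j=1/2$. Let $m,q,\Gamma,Z$ be the averages of $2S^z$, $1-n_f$, $\Gamma_f$ and $2J^z$. Let $\hat m,\hat q,\hat\Gamma$ be the first three averages with an extra factor $2J^z$. Set $\beta=r^2$, $\gamma=1-\beta$ and $p=\beta/(1+\beta^2)$.

**The gate $\mathcal B_x$.** On a site with values $m_x,q_x,\Gamma_x$, Eq. (12) gives

$$
m\to\beta m+\gamma m_x,\qquad q\to\beta q+\gamma q_x,\qquad \Gamma\to\beta^2\Gamma+2\beta\gamma(qq_x-mm_x)+\gamma^2\Gamma_x .
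$$

The hatted averages obey the same rules, with the inhomogeneous terms multiplied by $Z$, which is itself unchanged. The coherence between $|\!\uparrow,-\frac12\rangle$ and $|\!\downarrow,\frac12\rangle$ is multiplied by $\beta$.

**The gate $\mathcal I'$.** This gate mixes only those two states. It conserves the real part of their coherence, which therefore vanishes at the fixed point. It rotates by $2\phi$ the vector $(D,O)$, where $D=(2m-Z+\hat\Gamma)/4$ is their population difference and $O$ is twice the imaginary part of the coherence. If $D$ changes by $\Delta$, then $m$ and $\hat\Gamma$ change by $\Delta$, $Z$ changes by $-\Delta$, and the other listed averages are unchanged. For a suitable sign of $O$, the rotation reads

$$
\Delta=(O_{\rm new}+O)\tan\phi,\qquad O_{\rm new}-O=-(2D+\Delta)\tan\phi . \tag{C1}
$$

**The fixed point.** A shift by two sites, combined with $(q,\hat q)\to-(q,\hat q)$, is a symmetry that leaves $\langle\epsilon\rangle$ invariant. We may therefore take a symmetric fixed point. Use the index 1 just after an up site and the index 2 just after the empty site. Periodicity of $Z$ requires the two rotations to transfer $\Delta$ and $-\Delta$, with $Z_2=Z_1-\Delta$. The linear recursions give

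$$
m_1=\frac{1-\beta\Delta}{1+\beta},\quad m_2=\frac{\beta(1+\Delta)}{1+\beta},\quad \hat m_1=\frac{\hat m_2}{\beta}=\frac{Z_1}{1+\beta},\quad q_2=-\frac{q_1}{\beta}=\frac{\gamma}{1+\beta^2},\quad \hat q_i=Z_2q_i,
$$

$$
\hat\Gamma_1=-\frac{\beta^2\Delta}{1+\beta^2}-\frac{Z_1}{(1+\beta)^2}+\frac{\beta^2\gamma^2Z_2}{(1+\beta^2)^2},\qquad
\hat\Gamma_2=\frac{\beta^2\Delta}{1+\beta^2}-\frac{\beta^2Z_1}{(1+\beta)^2}+\frac{\gamma^2Z_2}{(1+\beta^2)^2},
$$

$$
\bar\Gamma\equiv\frac{\Gamma_1+\Gamma_2}2=\frac{p(\Delta-2p)}{1+2p}.
$$

Eliminating $O$ from (C1) for the two rotations gives

$$
D_2=-D_1=\frac\Delta2\Big(1+\frac{1+\beta}{1-\beta}\cot^2\phi\Big).
$$

By (13), $\cot^2\phi=\xi\,(1-\beta)^2/(1+\beta)^2$. The sum and the difference of the two conditions become

$$
(1+2p+2p^2)Z_1=(1+2p)(1+p\Delta),\qquad (2\xi+2+p-2p^2)\Delta=(1-2p^2)Z_1-1 .
$$

With $\mathcal D=(1+2p+2p^2)\xi+(1+p)^2$, their solution is

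$$
Z_1=\frac{(1+2p)(\xi+1-p^2)}{\mathcal D},\qquad \Delta=-\frac{2p^2(1+p)}{\mathcal D}.
$$

Finally $\langle\epsilon\rangle=(1-\Gamma)/4+\hat m/2$. The cell average of $1-\epsilon$ is then $(3+\bar\Gamma-Z_1)/4=\frac12-p^4\xi/[(1+2p)\mathcal D]$, which is (32).

## Appendix D: Strong Coupling

**Momenta.** In (28) the term $X_1'(\sin k)$ is $O(1/u)$, because $\dot\phi$ and $\dot r$ are. In $\mathcal X_0(k)$ we have $w_+=-ie^{ik}$ and $|w_-|\simeq4u$, and $L_x^\dagger$ is continued as $L_x^{-1}$. Both $r$ and $e^{i\phi}$ are then $O(u^{-1/2})$, while $-ire^{-i\phi}=e^{-ik}$. By (25), $4\pi\cos k\,\mathcal X_0$ tends to the cell average of $P_o-irK_x$, where we may take $P_o$ just after $\mathcal B_x$.

Propagate this operator backwards. By (12), every probe field that survives a gate costs a factor $r$. For $n=0$, the gate $\mathcal I$ leaves even operators unchanged and enhances odd ones by at most $e^{-i\phi}$. Only terms with a single surviving field remain as $u\to\infty$. Such terms cannot cross the boundary of a block, since each block has definite parity. In particular the cell map on even operators tends to a map of rank one, so its fixed point converges.

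In the absence of doubly occupied sites, the first backward step gives

$$
P_o-irK_x\ \to\ n_{x\uparrow}+n_{x\downarrow}-2ir\sum_\alpha f_\alpha^\dagger c_{x\alpha}.
$$

The field $f^\dagger_\alpha$ must end on a site $x-l$ of the same block, and the sites in between are empty. Each step supplies a factor $-ire^{-i\phi}=e^{-ik}$. The cell average of $\sum_\alpha c^\dagger_{x-l,\alpha}c_{x\alpha}$ within a block is $A_l/\nu$. Taking the real part gives (35).

**Spins.** At fixed $\lambda/u$ we have $r\to0$, $u\dot r\to0$ and $e^{2i\phi}\to(\lambda+i(n+1)u)/(\lambda-i(n+1)u)$. The gate $\mathcal B_x$ becomes a swap. The gate $\mathcal I$ acts trivially after an empty site and as $e^{i\phi}\mathcal L(\lambda)$ after an occupied one. The channel on $\vec J$ therefore becomes the XXX channel of the spin state with the empty sites deleted.

This limiting channel has a unique fixed point for all but finitely many $\lambda/u$. To see this, consider the Kraus operator that projects the $\mu$ outgoing spins of a cell on $|\!\uparrow\cdots\uparrow\rangle$. It lowers $J^z=m>-j$ by one, with amplitude proportional to $\sum_l\psi_l\,\alpha_m^{l-1}\alpha_{m-1}^{\mu-l}$. Here $\alpha_m=\lambda+iu(1+2m)$, and $\psi_l$ is the amplitude for the $l$-th spin to be down. This polynomial is not identically zero. Away from its zeros, every invariant subspace contains $|J^z=-j\rangle$. Two distinct fixed points would give two orthogonal invariant subspaces, which is impossible.

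The fixed point is thus continuous at $r=0$, and $uX_n$ converges. By (22) and (35), $u\chi_n$ has the same limit as $u\dot\phi/2\pi\nu$, which is the contribution of the phases $e^{i\phi}$. What remains in $Y_n=X_n-\chi_n$ is the XXX charge, multiplied by the particle density $1/\nu$.

## References

1. M. Rigol, V. Dunjko, V. Yurovsky and M. Olshanii, Phys. Rev. Lett. **98**, 050405 (2007).
2. J.-S. Caux and F. H. L. Essler, Phys. Rev. Lett. **110**, 257203 (2013).
3. L. Piroli, B. Pozsgay and E. Vernier, Nucl. Phys. B **925**, 362 (2017).
4. E. Ilievski, J. De Nardis, B. Wouters, J.-S. Caux, F. H. L. Essler and T. Prosen, Phys. Rev. Lett. **115**, 157201 (2015).
5. E. Ilievski, E. Quinn, J. De Nardis and M. Brockmann, J. Stat. Mech. (2016) 063101, arXiv:1512.04454.
6. E. Ilievski, M. Medenjak and T. Prosen, Phys. Rev. Lett. **115**, 120601 (2015).
7. G. Z. Fehér and B. Pozsgay, SciPost Phys. **8**, 034 (2020), arXiv:1909.04470.
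8. E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. **20**, 1445 (1968).
9. F. H. L. Essler, H. Frahm, F. Göhmann, A. Klümper and V. E. Korepin, *The One-Dimensional Hubbard Model* (Cambridge University Press, 2005).
10. B. Bertini, E. Tartaglia and P. Calabrese, J. Stat. Mech. (2017) 103107, arXiv:1707.01073.
11. E. Tartaglia, P. Calabrese and B. Bertini, SciPost Phys. **12**, 028 (2022).
12. C. Rylands, B. Bertini and P. Calabrese, J. Stat. Mech. (2022) 103103, arXiv:2206.07985.
13. K. Fukai, Phys. Rev. Lett. **131**, 256704 (2023), arXiv:2301.03621.
14. N. Beisert, J. Stat. Mech. (2007) P01017, arXiv:nlin/0610017.
15. N. Beisert, M. de Leeuw and P. Nag, J. Phys. A **48**, 324002 (2015), arXiv:1503.04838.
16. M. Takahashi, Prog. Theor. Phys. **47**, 69 (1972).
17. A. N. Kirillov and N. Yu. Reshetikhin, J. Phys. A **20**, 1565 (1987).
18. B. S. Shastry, Phys. Rev. Lett. **56**, 2453 (1986); J. Stat. Phys. **50**, 57 (1988).
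19. A. Cavaglià, M. Cornagliotto, M. Mattelliano and R. Tateo, JHEP **06** (2015) 015.
20. M. Fagotti and F. H. L. Essler, J. Stat. Mech. (2013) P07012; M. Fagotti, M. Collura, F. H. L. Essler and P. Calabrese, Phys. Rev. B **89**, 125101 (2014).
21. Y. Murakami, S. Takayoshi, T. Kaneko, A. M. Läuchli and P. Werner, Phys. Rev. Lett. **130**, 106501 (2023).
22. M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).
23. E. Ilievski and J. De Nardis, Phys. Rev. B **96**, 081118 (2017), arXiv:1706.05931.
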